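# The state of an impurity coupled to two one-dimensional baths, at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a mobile impurity that tunnels between two Tomonaga-Luttinger liquids, which may have different sound speeds and couplings. The known perturbative wave function for this problem is limited to times shorter than the lifetime of the odd impurity band. We give an expression for the impurity-bath state that holds at all times. We prove that its distance in norm from the exact state is $O(\lambda^{1-a})$ for every $a>0$, where $\lambda$ is the coupling, provided that the impurity is subsonic before and after its decay. The state is a Weisskopf-Wigner wave packet with recoil, accompanied by the coherent field of a classical source of velocity $x/t$. It describes both the decay, which occurs when $\lambda^2t\sim1$, and the orthogonality catastrophe, which develops when $\lambda^2\ln t\sim1$. From it we obtain the damping of the inter-bath oscillations, the final momentum distribution and the statistics of the soft phonons, all with errors uniform in time.

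## I. Introduction

A single foreign particle can reorganize a gapless medium. A static impurity in a Fermi gas creates so many soft excitations that the state of the gas becomes orthogonal to the original one [1]. In one dimension this orthogonality catastrophe (OC) survives for a slowly moving impurity [2,3].

Cold-atom experiments can follow such impurities in real time [4,5]. Much of the weak-coupling theory rests on the linked-cluster expansion of the Green's function. This has been applied to a single Tomonaga-Luttinger liquid (TLL) [3], to an impurity tunneling between two baths [6], to bosonic ladders [7] and, recently, to finite temperature [8].

Stefanini, Capone and Silva [9] went beyond the Green's function and constructed a perturbative expression for the whole state of an impurity and two TLLs. As they point out, their state loses its norm on the time scale over which the odd band decays. It therefore cannot describe the outcome of the decay, or the exponentially longer times at which the OC becomes pronounced. It also comes without an error bound.

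Rigorous results exist for related problems. For an immobile system with finitely many levels, the weak-coupling theory of Davies [10] has been extended to all times [11,12]. For a mobile particle without internal states in three dimensions, scattering states with soft clouds [13] were constructed by Pizzo [14], following Fröhlich [15]. Beaud, Dybalski and Graf [16] simplified that construction, and theirs is the closest earlier work on long times. To our knowledge, none of these results covers a particle that recoils in a decay and also undergoes an OC.

In this paper we obtain the state of the model of Ref. [9] at all times, with a proven error bound and for general unequal baths. Its one-phonon part has the form introduced by Weisskopf and Wigner [17], with recoil included as in quantum optics [18]. From Refs. [14,16] we borrow a time-dependent infrared cutoff, a partition into velocity cells, and a displacement operator with a compensating phase. Labeling a correction by $x/t$ is a familiar device of long-range scattering theory [19].

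Section II defines the model, and Sec. III states and discusses the main result. The proof is in Sec. IV. In Sec. V we compute observables, and Sec. VI contains our conclusions. Two technical steps are placed in the appendices.

## II. Definition of the model

We use the low-energy Hamiltonian of Ref. [9] for infinitely long baths. The impurity has position $x$, momentum $\hat p=-i\partial_x$, and a pseudo-spin whose component $\sigma_3=\sigma=\pm1$ labels the bath. We set $\hbar$, the impurity mass and the smaller of the two sound speeds $v_\sigma$ equal to one. Phonons are labeled by $k=(q,\sigma)$, with $\int dk=\sum_\sigma\int dq$ and $\omega_k=v_\sigma|q|$. Then

$$H=\frac{\hat p^2}{2}-J\sigma_1+H_b+\lambda\int dk\,w_k\,n_\sigma\,(e^{iqx}b_k+e^{-iqx}b_k^\dagger),\tag{1}$$

where $J>0$ is the inter-bath hopping, $H_b=\int dk\,\omega_kb_k^\dagger b_k$ and $n_\sigma=(1+\sigma\sigma_3)/2$. The coupling is

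$$\lambda w_k=\frac{g_\sigma K_\sigma^{1/2}}{2\pi}|q|^{1/2}e^{-\alpha|q|/2},\qquad\lambda=\max_\sigma\frac{g_\sigma K_\sigma^{1/2}}{2\pi}.\tag{2}$$

Here $K_\sigma$ are the Luttinger parameters and $\alpha>0$ is the ultraviolet cutoff. We take $g_\sigma\ge0$, since a sign can be absorbed in $b_k$. As in Ref. [9], backscattering and the mean-density energy shift are left out.

The even and odd bands $|e\rangle,|o\rangle$ have $\sigma_1=\pm1$, and $|0\rangle$ is the phonon vacuum. The initial state is the normalized wave packet

$$\Psi(x,0)=\int\frac{dp}{\sqrt{2\pi}}\,e^{ipx}\big[\psi_e(p)|e,0\rangle+\psi_o(p)|o,0\rangle\big].\tag{3}$$

The functions $\psi_e,\psi_o$ are smooth, with compact supports on which

$$|p|<1\quad\text{for }\psi_e,\qquad(1+|p|)^2+4J<4\quad\text{for }\psi_o.\tag{4}$$

The second condition says that the impurity is still subsonic after decaying with emission into the slower bath. We can then fix $\nu<1$ and $0<c_0<J/2$ such that both supports lie in $|p|\le\nu-c_0$ and, for $P$ in the support of $\psi_o$,

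$$|Q|-PQ+Q^2/2\le2J+2c_0\quad\Longrightarrow\quad|P-Q|\le\nu-c_0.\tag{5}$$

Positive constants $C,c$ may depend on all these fixed data, but never on $\lambda$, on time or on an infrared cutoff. We always take $\lambda$ sufficiently small.

### A. The Lee-Low-Pines transformation

Let $P_b=\int dk\,q\,b_k^\dagger b_k$. The unitary map [20]

$$\mathcal U[\xi](x)=\int\frac{dp}{\sqrt{2\pi}}\,e^{ix(p-P_b)}\xi(p)\tag{6}$$

reduces $H$, at total momentum $p$, to

$$H(p)=\frac{(p-P_b)^2}{2}-J\sigma_1+H_b+\lambda V,\qquad V=\int dk\,w_kn_\sigma(b_k+b_k^\dagger).\tag{7}$$

We write $\mathcal D[y]=\exp\int dk\,(y_kb_k^\dagger-y_k^*b_k)$ for a displacement operator. It satisfies $\mathcal U[\mathcal D[y]\xi]=\mathcal D[ye^{-iqx}]\,\mathcal U[\xi]$ and

$$\|(\mathcal D[y]-1)\xi\|\le2\|y\|\,\|(N+1)^{1/2}\xi\|.\tag{8}$$

Here $N$ is the phonon number, which may be restricted to the support of $y$.

## III. Overview of the results

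Let $E(p,h)$ be the bottom of the spectrum of $H(p)+h\sigma_3$. Then $E(p)=E(p,0)$ is the exact polaron dispersion, and $\bar n_\sigma=[1+\sigma\partial_hE(p,0)]/2$ is the occupation of bath $\sigma$. Appendix A shows that $E(p,h)$ has continuous, uniformly bounded second derivatives near $[-\nu,\nu]\times\{0\}$, and that

$$E'(p)=p+O(\lambda^2),\qquad E''(p)=1+O(\lambda^{2/3}),\qquad\bar n_\sigma=\tfrac12+O(\lambda).\tag{9}$$

We can therefore regard $\bar n_\sigma$ as a function of the velocity $u=E'(p)$, with bounded derivative. For identical baths it equals $1/2$ by symmetry.

With $\Omega_k(p)=\omega_k-pq+q^2/2$, the second-order energies of the two bands are

$$\begin{aligned}E_2(p)&=\frac{p^2}{2}-J-\frac{\lambda^2}{4}\int dk\,w_k^2\Big[\frac1{\Omega_k}+\frac1{\Omega_k+2J}\Big],\\ \zeta(p)&=\frac{p^2}{2}+J-\frac{\lambda^2}{4}\int dk\,w_k^2\Big[\frac1{\Omega_k}+\frac1{\Omega_k-2J-i0}\Big].\end{aligned}\tag{10}$$

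Both are smooth in $p$, and the decay rate $\Gamma=-2\,\mathrm{Im}\,\zeta$ lies between $c\lambda^2$ and $C\lambda^2$.

Our state has two ingredients. The first describes the decay:

$$\begin{aligned}\Phi(x,t)=\int_{-\nu}^{\nu}\frac{dp}{\sqrt{2\pi}}\,e^{ipx}\Big[&\psi_e(p)e^{-iE(p)t}|e,0\rangle+\psi_o(p)e^{-i\zeta(p)t}|o,0\rangle\\ &+\int dk\,\psi_o(p+q)\,\frac{\sigma\lambda w_k}{2}\,\frac{e^{-i[E(p)+\omega_k]t}-e^{-i\zeta(p+q)t}}{E(p)+\omega_k-\zeta(p+q)}\,b_k^\dagger|e,0\rangle\Big].\end{aligned}\tag{11}$$

The second is the field of a classical source that travels from the origin to $x$ at constant velocity:

$$z_k(x,t)=f_k(x/t)\,\big(e^{-i\omega_kt}-e^{-iqx}\big),\qquad f_k(u)=\frac{\lambda w_k\,\bar n_\sigma(u)}{\omega_k-uq}.\tag{12}$$

This definition applies for $|x|\le\nu t$. Outside that interval we give $z$ its value at the nearest endpoint, and we set $z=0$ at $t=0$. Direct integration gives $\|z\|^2\le C\lambda^2\ln(2+t)$.

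**Theorem.** *Let $\Psi(t)=e^{-iHt}\Psi(0)$, with $\Psi(0)$ as in Eqs. (3) and (4). For every $a>0$ there are $C$ and $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$,*

$$\sup_{t\ge0}\big\|\Psi(t)-\mathcal D[z(x,t)]\,\Phi(t)\big\|\le C\lambda^{1-a}.\tag{13}$$

In particular, the approximate state stays normalized up to $O(\lambda^{1-a})$ forever. The exponent cannot exceed one. Indeed, for $\psi_o=0$ our state has no odd component, while first-order perturbation theory gives one of norm at least $c\lambda$ at $t=1$.

The only nonperturbative inputs are the static quantities $E$ and $\bar n_\sigma$. The exact $E$ appears because any error in it produces a phase that grows linearly in time. It drops out of all the observables of Sec. V.

The physical picture is as follows. The odd component emits one resonant phonon and recoils. Meanwhile the impurity acquires a static dressing, the term $-f_ke^{-iqx}$ in Eq. (12), and launches compensating sound pulses, the term $f_ke^{-i\omega_kt}$. Both the resonant phonon and the pulses outrun the impurity and never act on it again.

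The very soft modes cannot resolve the instant of the decay, so they respond to the final velocity, which is $x/t$. This distinguishes Eq. (13) from the state of Ref. [9], whose coherent background is labeled by the initial momentum.

## IV. The approximation technique

We may assume $a\le3/10$. We set

$$\epsilon=a/6,\qquad\ell=\ln(1/\lambda),\qquad T_*=\lambda^{-2/(1-2\epsilon)}\le\lambda^{-2-5\epsilon}.$$

At time $T_*$ the decay is over but the cloud is still small. We treat the times before and after $T_*$ separately. In both cases we use Duhamel's formula: a trial state departs from the exact evolution by at most the time integral of the norm of its residual in the Schrödinger equation.

### A. Dressed states

Let $H_\kappa$ couple the impurity only to modes with $|q|>\kappa$, where $\kappa=\kappa_02^{-n}$ and $\kappa_0$ is a small constant. On vectors without phonons below $\kappa$, the omitted coupling has norm at most $C\lambda\kappa$.

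Fix $q_0>0$ such that $\Omega_k(p)<J$ for $|q|\le q_0$ and $|p|\le1$. Let $N_<$ and $N_>$ count the phonons below and above $q_0$. A tilde denotes multiplication by a fixed smooth even cutoff, equal to one near $q=0$ and supported in $|q|\le q_0$. A superscript $\kappa$ restricts a function to $|q|>\kappa$.

Appendix A proves the following facts for $|p|\le\nu$. The operator $H_\kappa(p)$ has a simple normalized ground state $\Psi_\kappa(p)$, with no phonons below $\kappa$ and with energy $E_\kappa(p)$. These satisfy

$$0\le E_\kappa-E\le C\lambda^2\kappa,\qquad|E_\kappa'-E'|\le C\kappa^{9/20},\tag{14}$$

$$\|\partial_p^j\Psi_\kappa\|+|\partial_p^jE_\kappa'|\le C_j\kappa^{-3j/5},\tag{15}$$

$$\|b_k\Psi_\kappa\|\le C\lambda\frac{w_k}{|q|},\qquad\|b_{k_1}b_{k_2}\Psi_\kappa\|\le C\lambda^2\frac{w_{k_1}w_{k_2}}{|q_1q_2|}.\tag{16}$$

Moreover, the vectors $\varphi_\kappa=\mathcal D[\tilde f^\kappa(E'(p))]\Psi_\kappa$ converge to a limit $\varphi(p)$, with

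$$\|(N_>+1)^{1/2}(\varphi_\kappa-\varphi)\|\le C\lambda\kappa^{1/5},\qquad\|(N_>+1)^{1/2}(\varphi_\kappa-|e,0\rangle)\|\le C\lambda.\tag{17}$$

### B. The decay of the odd band

Let $t\le T_*$, and take $\kappa$ within a factor of two of $\lambda^3$. Replacing $H$ by $H_\kappa$ then costs only $C\lambda^4t$. We work at total momentum $P$, and all created phonons have $|q|>\kappa$. We denote by $H^0$ the operator (7) at $\lambda=0$, by $E^0_{e/o}=P^2/2\mp J$ its bare energies, and by $V^\pm$ the creation and annihilation parts of $V$.

By Eq. (16), the ground state has $\langle N\rangle\le C\lambda^2\ell$ and $\langle N(N-1)\rangle\le C\lambda^4\ell^2$. Projecting its eigenvalue equation on $|o,0\rangle$ shows that this component is $O(\lambda^2)$. Hence

$$\Psi_\kappa=|e,0\rangle+\Psi^{(1)}+\Psi^{\rm rest},\qquad\|(N+1)^{1/2}\Psi^{\rm rest}\|\le C\lambda^2\ell,\tag{18}$$

where the one-phonon wave function $\Psi^{(1)}$ is bounded by $C\lambda w_k/|q|$. It follows at once that $|e,0\rangle$ evolves into $e^{-iEt}|e,0\rangle+O(\lambda\ell)$.

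Next, apply $H_\kappa-E_2$ to $|e,0\rangle-\lambda(H^0-E_e^0)^{-1}V^+|e,0\rangle$. The result is an $O(\lambda^2)$ multiple of $|o,0\rangle$, plus a two-phonon vector of norm $O(\lambda^2\ell^{1/2})$, plus $O(\lambda^3\ell^{1/2})$. Its scalar product with Eq. (18) gives

$$|E-E_2|\le C\lambda^3\ell.\tag{19}$$

For the odd band, let $\chi$ be a smooth function of $\Omega_k(P)-2J$, equal to one on $[-c_0,c_0]$ and supported in $[-2c_0,2c_0]$. On its support we have $|q|>q_0$, $|P-q|\le\nu-c_0$ and $|\partial_q\Omega_k|\ge1-\nu$.

Inserting $\chi$ in the last term of Eq. (11), and replacing $E$ by $E_2$ in its denominator, changes $\Phi(t)$ by $O(\lambda\ell)$ at all times. This follows from Eq. (19), because the modulus of the denominator is at least $c$ where $\chi\ne1$ and at least $\Gamma/2$ everywhere. We use this modified form from now on.

With $\mathcal E_k=E_2(P-q)+\omega_k$ and $\zeta=\zeta(P)$, our trial state is

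$$X(t)=e^{-i\zeta t}\,\Xi+\int dk\,c_k(t)\,b_k^\dagger\Psi_\kappa(P-q),\qquad c_k(t)=\frac{\sigma\lambda w_k\chi}{2}\,\frac{e^{-i\mathcal E_kt}-e^{-i\zeta t}}{\mathcal E_k-\zeta},\tag{20}$$

where, to begin with,

$$\Xi=|o,0\rangle-\frac\lambda2\int dk\,w_k\Big[\frac{b_k^\dagger|o,0\rangle}{\Omega_k}+\frac{\sigma(1-\chi)\,b_k^\dagger|e,0\rangle}{\Omega_k-2J}\Big].\tag{21}$$

Note that $\int|c_k|^2dk\le C$ and $\int|c_k|\,dk\le C\lambda\ell$. We use the exact identity

$$[H_\kappa(P)-E_\kappa(P-q)-\omega_k]\,b_k^\dagger\Psi_\kappa(P-q)=\lambda w_kn_\sigma\Psi_\kappa(P-q).$$

Together with Eqs. (18) and (19), it gives

$$\begin{aligned}(i\partial_t-H_\kappa)X={}&e^{-i\zeta t}\Big[(\zeta-H_\kappa)\Xi+\frac\lambda2\int dk\,\sigma w_k\chi\,b_k^\dagger\Psi_\kappa(P-q)\Big]\\ &-\lambda\int dk\,c_k(t)w_kn_\sigma|e,0\rangle+O(\lambda^3\ell^2).\end{aligned}\tag{22}$$

The terms of order $\lambda$ cancel in the square bracket. By Eqs. (10) and (18), what remains of it is

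$$\Sigma|o,0\rangle+O(\lambda^2)|e,0\rangle-\mathcal R+O(\lambda^3\ell),\qquad\Sigma=-\frac{\lambda^2}{4}\int dk\,\frac{w_k^2\chi}{\Omega_k-2J-i0}.\tag{23}$$

Here $\mathcal R$ is a two-phonon vector. It arises from $\lambda V^+$ acting on the one-phonon part of $\Xi$, and from $\Psi^{(1)}$. Its wave function therefore obeys

$$|\mathcal R(k_1,k_2)|\le C\lambda^2w_{k_1}w_{k_2}\big(|q_1|^{-1}+|q_2|^{-1}\big).\tag{24}$$

We turn to the second line of Eq. (22). Let $G(\tau)=\frac14\int dk\,w_k^2\chi e^{-i\mathcal E_k\tau}$. Integration by parts in $q$ gives $|G(\tau)|\le C(1+\tau)^{-3}$. The $|o,0\rangle$ component of $\lambda\int dk\,c_kw_kn_\sigma|e,0\rangle$ is

$$-i\lambda^2\int_0^td\tau\,e^{-i\zeta(t-\tau)}G(\tau)=\Sigma e^{-i\zeta t}+O\big(\lambda^4+\lambda^2(1+t)^{-2}\big).\tag{25}$$

To obtain this, use $|e^{-\Gamma(t-\tau)/2}-e^{-\Gamma t/2}|\le\Gamma\tau/2$ and extend the integral to infinity. The resulting integral differs from $\Sigma$ only through $O(\lambda^2)$ smooth changes of the energies. Thus the $\Sigma$ terms cancel in Eq. (22).

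The $|e,0\rangle$ component is treated in the same way. The full residual is then $e^{-i\zeta t}(y|e,0\rangle-\mathcal R)$, with a constant $y=O(\lambda^2)$, plus $O(\lambda^3\ell^2+\lambda^2(1+t)^{-2})$.

Subtracting $y|e,0\rangle/2J$ from $\Xi$ removes the first term, up to $O(\lambda^3)$. Appendix B constructs a further correction to $\Xi$, of norm $O(\lambda\ell)$, that removes $\mathcal R$ up to $O(\lambda^3\ell^2)$.

We now apply Duhamel's formula, and then replace $\Xi$ by $|o,0\rangle$ and $\Psi_\kappa$ by $|e,0\rangle$. After integrating over $P$ we find

$$\|\Psi(t)-\Phi(t)\|\le C(\lambda\ell+\lambda^3\ell^2t)\le C\lambda^{1-a}\qquad(t\le T_*).\tag{26}$$

For these times Eq. (8) gives $\|(\mathcal D[z]-1)\Phi\|\le C\lambda\ell$. This proves Eq. (13) for $t\le T_*$.

### C. The late-time evolution

For $t\ge T_*$ the terms containing $e^{-i\zeta t}$ are smaller than any power of $\lambda$. The surviving amplitudes are

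$$F_0(p)=\psi_e(p),\qquad F_1(p,k)=\frac{\sigma\lambda w_k\,\chi\,\psi_o(p+q)}{2[E_2(p)+\omega_k-\zeta(p+q)]}.$$

They are smooth and compactly supported, and their $j$-th derivatives are $O(\lambda^{-1-2j})$. For a vector-valued function $\xi(p)$ we define

$$Y_t[\xi]=\mathcal U[F_0\xi]+\int dk\,e^{-i\omega_kt}\,b_k^\dagger\,\mathcal U[F_1(\cdot,k)\xi].\tag{27}$$

Let $\rho(p)=|F_0|^2+\int|F_1|^2dk$, so that $\int\rho\,dp\le C$. The phonon created in Eq. (27) has $|q|>q_0$. The usual bound on a creation operator therefore gives

$$\|Y_t[\xi]\|^2\le C\int dp\,\rho(p)\,\|(N_>+1)^{1/2}\xi(p)\|^2.\tag{28}$$

The same creation operator commutes with $N_<$ and with all the displacements that carry a tilde.

Our reference state is

$$\Theta(t)=\mathcal V\,Y_t[e^{-iEt}\varphi],\qquad\mathcal V=e^{i\vartheta}\mathcal D[\tilde z],\qquad\vartheta=\int dk\,\tilde f_k(x/t)^2\sin(\omega_kt-qx).\tag{29}$$

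Outside $|x|\le\nu t$, the phase $\vartheta$ is extended in the same way as $z$. It is a sum of Dirichlet-type integrals, so $|\vartheta|\le C\lambda^2$. Also $\|z-\tilde z\|\le C\lambda$. Equations (8), (17) and (28) then give

$$\|\Theta(t)-\mathcal D[z]\Phi(t)\|\le C\lambda\ell\qquad(t\ge T_*).\tag{30}$$

We will prove that, for every $T\ge T_*$ and $T\le t\le2T$,

$$\|\Theta(t)-e^{-iH(t-T)}\Theta(T)\|\le C\lambda T^{-\epsilon/2}.\tag{31}$$

These errors are summable over $T=2^nT_*$. Combined with Eq. (30) and with the result at $T_*$, Eq. (31) therefore completes the proof of the theorem.

*Velocity cells.* Take $\kappa$ within a factor of two of $T^{-5/4}$, and set $\delta=T^{-\epsilon}$. Let $\eta_j(p)\ge0$ be a smooth partition of unity with supports $|p-j\delta|\le\delta$, and let $u_j=E'(j\delta)$. We define

$$Y_j=Y_t[\eta_je^{-iE_\kappa t}\Psi_\kappa],\qquad Z(t)=\sum_j\mathcal D[\tilde f^\kappa(u_j)e^{-i\omega t}]\,Y_j.\tag{32}$$

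At most $C/\delta$ cells contribute. Equations (16) and (28) give

$$\sum_j\|Y_j\|^2\le C,\qquad\sum_j\|(N_<+1)^{1/2}Y_j\|^2\le C\ln^2T.$$

Each $Y_j$ is concentrated in the window $W_j=\{x:|x/t-u_j|\le4\delta\}$:

$$\|1_{x\notin W_j}Y_j\|=O(T^{-\infty}).\tag{33}$$

Here $O(T^{-\infty})$ means $O(T^{-n})$ for every $n$. Since $T\ge\lambda^{-2}$, it absorbs all powers of $1/\lambda$.

To prove Eq. (33), note that $|E_\kappa'-u_j|\le2\delta$ on the cell. Outside the window we thus have $|x-E_\kappa't|\ge|x-u_jt|/2\ge2\delta T$. We integrate by parts in $p$, using the phase $px-E_\kappa t$.

By Eq. (15) and $\lambda^{-2}\le T^{1-2\epsilon}$, each derivative of $F_{0,1}$, $\eta_j$, $\Psi_\kappa$ or $(x-E_\kappa't)^{-1}$ costs at most a factor $CT^{1-2\epsilon}$. Each integration by parts therefore gains $CT^{1-2\epsilon}/|x-u_jt|\le CT^{-\epsilon}$. This proves the estimate for the two $\mathcal U$ terms of Eq. (27). The extra $b_k^\dagger$ is controlled by

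$$\|(N_>+1)^{1/2}\xi\|^2\le\|\xi\|\,\|(N_>+1)\xi\|.\tag{34}$$

By Eq. (9), each $x$ belongs to a bounded number of windows. All contributing windows lie inside $|x|\le\nu t$.

*The residual of $Z$.* Commuting a displacement in Eq. (32) through $i\partial_t-H$ gives

$$(i\partial_t-H)\,\mathcal DY_j=\mathcal D\,(i\partial_t-H-U_j)Y_j,\qquad U_j=2\lambda\int dk\,n_\sigma w_k\tilde f^\kappa_k(u_j)\cos(qx-\omega_kt).\tag{35}$$

The matrix $U_j$ is the potential of the sound pulses, and $|U_j|\le C\lambda^2$ everywhere. On each half-line of $q$, the function $w_k\tilde f_k$ is smooth up to $q=0$. Two integrations by parts in its cosine transform give $|U_j|\le C\lambda^2(t^{-2}+\kappa)$ for $|x|\le\nu t$.

Replacing $H$ by $H_\kappa$ on $Y_j$ costs $C\lambda\kappa\|Y_j\|$. The remaining term comes from $[H_\kappa,b_k^\dagger]$:

$$(i\partial_t-H_\kappa)Y_j=-\lambda\int dk\,n_\sigma w_ke^{iqx-i\omega_kt}\,\mathcal U[F_1(\cdot,k)\eta_je^{-iE_\kappa t}\Psi_\kappa].$$

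For $|x|\le\nu t$, the $q$ derivative of the phase has modulus at least $(1-\nu)T$. Each integration by parts in $q$ then gains $CT^{-2\epsilon}$. For $|x|>\nu t$ the estimate leading to Eq. (33) applies. This term is therefore $O(T^{-\infty})$.

Summing over the cells, we obtain

$$\int_T^{2T}dt\,\|(i\partial_t-H)Z\|\le C\lambda T^{-1/4}\delta^{-1/2}\le C\lambda T^{-\epsilon/2}.\tag{36}$$

*Comparison of $Z$ and $\Theta$.* In Eq. (29), first replace $\varphi$ and $E$ by $\varphi_\kappa$ and $E_\kappa$. Then restrict $\tilde z$ and $\vartheta$ to $|q|>\kappa$, and call the resulting operator $\mathcal V_\kappa$. By Eqs. (14) and (17) and the bound $|z_k|\le C\lambda w_kt$, the error is at most

$$C\lambda(\kappa^{1/5}+\kappa T)\le C\lambda T^{-1/4}.$$

Next write $\varphi_\kappa=\sum_j\eta_j\mathcal D[\tilde f^\kappa(E')]\Psi_\kappa$ and replace $E'$ by $u_j$ in each cell. We have

$$\|\tilde f^\kappa(u)-\tilde f^\kappa(u')\|\le C\lambda|u-u'|(\ln T)^{1/2}.$$

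By Eqs. (8) and (28), this replacement costs $C\lambda\delta(\ln T)^{3/2}$. We are left with $\sum_j\mathcal V_\kappa\mathcal D[\tilde f^\kappa(u_j)e^{-iqx}]Y_j$.

By Eq. (33) we may restrict each term to its window. There the phase $\vartheta$ is exactly that of the composition law for displacements, so

$$\mathcal V_\kappa\mathcal D[\tilde f^\kappa(u_j)e^{-iqx}]=\mathcal D[\tilde f^\kappa(x/t)e^{-i\omega t}]\;\mathcal D\big[(\tilde f^\kappa(u_j)-\tilde f^\kappa(x/t))e^{-iqx}\big].$$

Replace the second factor by one, and then $x/t$ by $u_j$ in the first. Since the windows have bounded overlap, Eq. (8) bounds the total error by $C\lambda\delta(\ln T)^{3/2}$. The result is $Z(t)$.

Hence $\|\Theta-Z\|\le C\lambda T^{-\epsilon/2}$ on $[T,2T]$. Together with Eq. (36), this proves Eq. (31) and the theorem. ∎

## V. Observables

All error bounds in this section are uniform in $t\ge0$.

### A. Impurity observables

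The operator $\mathcal D[z]$ is unitary and commutes with $x$ and with the pseudo-spin. The probability density of the impurity in each bath is therefore that of $\Phi$, up to $O(\lambda^{1-a})$ in $L^1$. Using also Eq. (19), we find

$$\langle n_\sigma\rangle_t=\frac12+\sigma\,\mathrm{Re}\int dp\,\psi_e^*\psi_o\,e^{-i(\zeta-E_2)t}+O(\lambda^{1-a}).\tag{37}$$

These are the damped oscillations found in Ref. [9] for times up to $1/\Gamma$. Equation (37) also establishes, within the stated error, the relaxation to $1/2$ anticipated there.

The decay has four channels, labeled by the bath $\sigma$ and the direction $s=\pm1$ of the emitted phonon. Solving $\Omega_k=2J$ gives the final momenta and the partial rates,

$$p_{\sigma s}=s\Big[v_\sigma-\sqrt{(v_\sigma-sp)^2+4J}\Big],\qquad\Gamma_{\sigma s}=\frac{g_\sigma^2K_\sigma}{8\pi}\,\frac{|p-p_{\sigma s}|\,e^{-\alpha|p-p_{\sigma s}|}}{v_\sigma-sp_{\sigma s}},$$

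with $\Gamma=\sum_{\sigma s}\Gamma_{\sigma s}$. We define a probability distribution $\mathcal P_t$ by

$$\int G\,d\mathcal P_t=\int dp\,\Big\{\big(|\psi_e|^2+e^{-\Gamma t}|\psi_o|^2\big)G(p)+(1-e^{-\Gamma t})|\psi_o|^2\sum_{\sigma s}\frac{\Gamma_{\sigma s}}{\Gamma}G(p_{\sigma s})\Big\}.\tag{38}$$

For a Lipschitz function $G$, the expectation of $G(\hat p)$ in $\Phi$ equals Eq. (38) up to $O(\lambda^{1-a})$. To see this, use $\mathcal E_k$ as the integration variable near each resonance, freeze the slowly varying factors at the peak, and use

$$\int_{-\infty}^\infty d\mathcal E\,\frac{|e^{-i\mathcal Et}-e^{-i\zeta t}|^2}{|\mathcal E-\zeta|^2}=2\pi\,\frac{1-e^{-\Gamma t}}{\Gamma}.$$

The cloud has little effect on the momentum. Equation (12) gives $|\partial_xz_k|\le C\lambda w_k$ and $|z_k|\le C\lambda w_k/|q|$. Hence $\mathcal D^\dagger\hat p\,\mathcal D-\hat p$ is $O(\lambda)$ on vectors with at most one phonon. Since energy conservation bounds $\|\hat p\Psi(t)\|$, we obtain

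$$\langle\hat p\rangle_t=\int p\,d\mathcal P_t+O(\lambda^{1-a}),\qquad\langle e^{iy\hat p}\rangle_t=\int e^{iyp}\,d\mathcal P_t+O\big((1+|y|)\lambda^{1-a}\big).\tag{39}$$

The total momentum loss thus remains finite as $\lambda\to0$. For identical baths and to first order in $J$, an odd component of momentum $p$ loses on average $2Jp(3+p^2)/(1-p^4)$.

### B. Bath observables

Let $N_\sigma$ count the phonons with $|q|\le q_0$ in bath $\sigma$. For $0\le y_\sigma\le1$, their generating function is

$$\Big\langle\prod_\sigma y_\sigma^{N_\sigma}\Big\rangle_t=\int d\mathcal P_t(p)\prod_\sigma(2+t)^{-(1-y_\sigma)\beta_\sigma(p)}+O(\lambda^{1-a}),\qquad\beta_\sigma(p)=\frac{g_\sigma^2K_\sigma}{4\pi^2}\,\frac{v_\sigma^2+p^2}{(v_\sigma^2-p^2)^2}.\tag{40}$$

To derive it, note that at fixed $x$ these modes are in a coherent state. Their mean number is

$$\int_{|q|\le q_0}|z_k|^2dq=4\bar n_\sigma^2\,\beta_\sigma(x/t)\ln(2+t)+O(\lambda^2).$$

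Call $G(p)$ the product on the right of Eq. (40). Because $se^{-s}$ is bounded for $s\ge0$, the function $G$ is Lipschitz uniformly in $t$, and setting $\bar n_\sigma=1/2$ costs $O(\lambda)$. It remains to replace $G(x/t)$ by $G(\hat p)$ in the state $\Phi$.

For $t\le\lambda^{-1/\epsilon}$, both equal $1+O(\lambda^2\ell)$. For later times take $T=t$, so that $\delta\le\lambda$. The proof of Eq. (33) applies unchanged with $|e,0\rangle$ in place of $\Psi_\kappa$. Both operators then act on the $j$-th cell as $G(u_j)+O(\lambda)$, and summing over the cells proves Eq. (40).

Setting $y_\sigma=0$ gives the OC as a superposition of power laws. The effect is of order one when $\lambda^2\ln t\sim1$, so the factor $\mathcal D[z]$ cannot be omitted from the theorem. The exponents have the form known from the linked-cluster expansion [3,6], but they are evaluated at the momentum *after* the recoil. At fixed final velocity the two baths have independent Poisson statistics. The average over that velocity correlates them.

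## VI. Conclusions

We have obtained the state of an impurity tunneling between two TLLs at all times, with an error $O(\lambda^{1-a})$ in norm. This removes the restriction to $t\lesssim1/\Gamma$ of Ref. [9] and covers unequal baths. It also shows that the soft clouds record the velocity with which the impurity emerges from its decay.

The result is asymptotic in the coupling, and we have not computed $\lambda_0$. It does not resolve effects of order $\lambda$, such as the density profiles studied at short times in Ref. [9]. Including those corrections uniformly in time is a natural next step. Other open directions are backscattering, finite temperature, and decays that leave the impurity supersonic.

## Appendix A: Dressed ground states

We lower the cutoff by successive halvings, following Pizzo [14]. The use of susceptibility bounds in the pull-through formula follows Hasler, Hinrichs and Siebert [21].

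Let $\theta=(p,h)$ with $|h|\le1$. Let $H_\kappa(\theta)=H_\kappa(p)+h\sigma_3$, and let $E_\kappa(\theta)$ be the bottom of its spectrum on the Fock space of the modes above $\kappa$. With $A=(p-P_b,\sigma_3)$,

$$H_\kappa(\theta+\delta\theta)=H_\kappa(\theta)+\delta\theta\cdot A+\delta p^2/2.\tag{A1}$$

Let $V_S$ and $H_S$ be the coupling and the energy of a set $S$ of modes with $|q|\le\kappa$. The Cauchy-Schwarz inequality gives

$$\pm\lambda V_S\le yH_S+C\lambda^2\kappa/y\qquad(y>0).\tag{A2}$$

The same holds for an arbitrary set of modes, with $\kappa$ replaced by one.

### 1. Energy and gap

Fix $\nu<\nu_1<\nu_2<\nu_3<1$ and set $m=1-\nu_3$. Equation (A2) with $y=m$, together with $H_b\ge|P_b|$, gives

$$H_\kappa(\theta)\ge\min_Q\big[(p-Q)^2/2+\nu_3|Q|\big]-J\sigma_1+h\sigma_3-C\lambda^2.\tag{A3}$$

The minimum equals $p^2/2$ for $|p|\le\nu_3$, and it increases with $|p|$. Using the vacuum as a trial state, we conclude that $E_\kappa-p^2/2+\sqrt{J^2+h^2}$ is $O(\lambda^2)$ for $|p|\le\nu_3$.

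This function is concave in $p$, being an infimum of affine functions. Its slope is therefore $O(\lambda^2)$ for $|p|\le\nu_2$. It follows that, for $|p|\le\nu_1$ and all $Q$,

$$E_\kappa(p-Q,h)\ge E_\kappa(p,h)-(1-m)|Q|.\tag{A4}$$

For $|p-Q|\le\nu_2$ this is the slope bound. Otherwise Eq. (A3) shows that the left side exceeds $E_\kappa(p,h)$.

The uncoupled phonons are conserved by $H_\kappa$. On the full Fock space, Eq. (A4) thus implies that $\mathcal K_\kappa\equiv H_\kappa-E_\kappa$ is at least $m$ times their energy. With Eq. (A2), we obtain

$$0\le E_\kappa-E_{\kappa'}\le C\lambda^2\kappa\qquad(0\le\kappa'<\kappa),\tag{A5}$$

where $\kappa'=0$ corresponds to $E$.

We claim that the ground state is simple, with a gap of at least $m\kappa/2$ on the modes above $\kappa$. For $\kappa_0\le\min(m,J)$ this follows from ordinary perturbation theory.

Suppose it holds at $\kappa$, and add the shell $S=\{\kappa/2<|q|\le\kappa\}$. Before the shell is coupled, the gap is still at least $m\kappa/2$. By Eq. (A2), $\pm\lambda V_S\le C\lambda(\mathcal K_\kappa+\kappa)$. The min-max principle then leaves a gap of at least $m\kappa/2-C\lambda\kappa\ge m\kappa/4$, which proves the claim.

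In particular, $E_\kappa$ is analytic in $\theta$ and $\nabla E_\kappa=\langle A\rangle$. The Hamiltonian is real in the momentum representation, so we take $\Psi_\kappa$ real.

### 2. Derivatives

Set $r_\kappa=\kappa^{11/20}$. Let $D_{\kappa_0}$ be the rectangle $|p|\le\nu_1$, $|h|\le1$, and obtain $D_{\kappa/2}$ from $D_\kappa$ by removing a margin of width $2r_\kappa$. For small $\kappa_0$, all these rectangles contain a fixed neighborhood of $[-\nu,\nu]\times\{0\}$, with a further margin of $r_{\kappa_0}$.

We prove by induction that

$$|\nabla^2E_\kappa|\le B\kappa^{-1/10}\quad\text{on }D_\kappa,\tag{A6}$$

where $B$ is chosen so that this holds at $\kappa_0$ for all small $\lambda$.

Assume Eq. (A6) at $\kappa$, and take $\theta$ at distance at least $r_\kappa$ from the boundary. For $\kappa'\le\kappa$ and $|\delta\theta|=r_\kappa$, Eqs. (A5) and (A6) give

$$H_{\kappa'}(\theta+\delta\theta)\ge E_{\kappa'}(\theta+\delta\theta)\ge E_{\kappa'}(\theta)+\delta\theta\cdot\nabla E_\kappa-C\kappa.$$

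Using Eq. (A1) with both signs of $\delta\theta$, we find

$$\big\|(\mathcal K_{\kappa'}+\kappa)^{-1/2}(A-\nabla E_\kappa)(\mathcal K_{\kappa'}+\kappa)^{-1/2}\big\|\le C/r_\kappa.\tag{A7}$$

Its expectation in $\Psi_{\kappa'}$ gives $|\nabla E_{\kappa'}-\nabla E_\kappa|\le C\kappa^{9/20}$. Thus $\nabla E_\kappa$ may be replaced by $\nabla E_{\kappa'}$ in Eq. (A7).

Now let $\kappa'$ be $\kappa$ or $\kappa/2$, and take a complex $\delta\theta$ with $|\delta\theta|\le cr_\kappa$. By Eq. (A7) and the gap, the Neumann series for the resolvent of $\mathcal K_{\kappa'}+\delta\theta\cdot(A-\nabla E_{\kappa'})$ converges on the circle of radius $m\kappa/8$ about zero.

The enclosed eigenvalue is therefore analytic and $O(\kappa)$. Its projection $\Pi$ is analytic and, for small $c$, changes by at most $1/2$. The normalized eigenvector is $\Pi\Psi_{\kappa'}/\langle\Psi_{\kappa'},\Pi\Psi_{\kappa'}\rangle^{1/2}$. Cauchy's estimates give

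$$\|\nabla^j\Psi_{\kappa'}\|\le C_jr_\kappa^{-j},\qquad|\nabla^jE_{\kappa'}|\le C_j\kappa\,r_\kappa^{-j}\quad(\text{the latter for }j\ge2).\tag{A8}$$

Let $G=E_{\kappa/2}-E_\kappa$, and suppose that $G$ varies by at most $b\le\kappa$ on a ball of radius $r_\kappa$. Taylor's formula with step $s\le r_\kappa$ bounds $|\nabla^2G|$ at the center by $C(b/s^2+s\kappa/r_\kappa^3)$. Choosing $s=r_\kappa(b/\kappa)^{1/3}$ gives the Landau-Kolmogorov bound

$$|\nabla^2G|\le C(b/\kappa)^{1/3}\kappa^{-1/10}.\tag{A9}$$

By Eq. (A5) we can take $b=C\lambda^2\kappa$. For small $\lambda$, the increment $C\lambda^{2/3}\kappa^{-1/10}$ is below $(2^{1/10}-1)B\kappa^{-1/10}$, which closes the induction.

It follows that $\nabla E_\kappa$ converges uniformly to $\nabla E$, and that $\nabla E$ may also be used in Eq. (A7). Equations (14) and (15) are now proved.

### 3. The cloud

Commuting $b_k$ through the eigenvalue equation gives the pull-through formula [15],

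$$b_k\Psi_\kappa=-\lambda w_kR_kn_\sigma\Psi_\kappa,\qquad R_k=[H_\kappa(p-q,h)+\omega_k-E_\kappa]^{-1}.\tag{A10}$$

By Eq. (A4), $\|R_k\|\le1/(m|q|)$. Commuting two annihilation operators gives a resolvent bounded by $1/[m(|q_1|+|q_2|)]$, acting on $\lambda(w_{k_1}n_{\sigma_1}b_{k_2}+w_{k_2}n_{\sigma_2}b_{k_1})\Psi_\kappa$. This proves Eq. (16).

Equation (A10) also shows that $b_k\Psi_\kappa$ has a graph norm that is square integrable in $k$. Hence the trial states of Sec. IV lie in the domain of the Hamiltonian.

For $|q|\le\kappa_0$, the identity $H_\kappa(p-q)=\frac12H_\kappa(p)+\frac12H_\kappa(p-2q)-q^2/2$ and Eq. (A4) give

$$R_k^{-1}\ge(\mathcal K_\kappa+m|q|)/2.$$

Let $u$, $\bar n_\sigma$ and $f$ be defined from $\nabla E(\theta)$. Then

$$(b_k+f_k)\Psi_\kappa=-\lambda w_kR_k\Big[n_\sigma-\bar n_\sigma+\bar n_\sigma\frac{q(A_1-u)-q^2/2}{\omega_k-uq}\Big]\Psi_\kappa.$$

We apply Eq. (A7) at the scale of the shell that contains $q$. It bounds the norm of $R_k[\cdots]\Psi_\kappa$ by $C|q|^{-11/20}$. For $|q|>\kappa_0$ we use Eq. (16) instead. Altogether,

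$$\|(b_k+f_k)\Psi_\kappa\|\le C\lambda|q|^{-1/20}e^{-\alpha|q|/2}\qquad(|q|>\kappa).\tag{A11}$$

The same bound holds with $\tilde f$ in place of $f$. It is square integrable, so $\|N^{1/2}\varphi_\kappa\|\le C\lambda$ uniformly in $\kappa$.

At $h=0$, Eq. (A3) also gives $\langle1-\sigma_1\rangle\le C\lambda^2$. Choosing the sign of $\Psi_\kappa$ so that $\langle e,0|\varphi_\kappa\rangle>0$, we obtain the second bound in Eq. (17). We also obtain $\bar n_\sigma=1/2+O(\lambda)$.

### 4. Removing the cutoff

Consider again the shell $S$ between $\kappa/2$ and $\kappa$. By Eq. (A11),

$$\mathcal D[f1_S]\Psi_{\kappa/2}=\xi'\otimes|0_S\rangle+O(\lambda\kappa^{9/20})$$

for some vector $\xi'$. The shell-vacuum component $\xi=\langle0_S|\Psi_{\kappa/2}\rangle$ therefore equals $e^{-\|f1_S\|^2/2}\xi'+O(\lambda\kappa^{9/20})$, and $\|\xi\|\ge1/2$.

Projecting the eigenvalue equation on $|0_S\rangle$ and using Eq. (A11) gives

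$$(\mathcal K_\kappa+\gamma)\xi=\lambda\int_Sdk\,w_kf_k(n_\sigma-\bar n_\sigma)\xi+O(\lambda^2\kappa^{29/20}),$$

where

$$\gamma=E_\kappa-E_{\kappa/2}-\lambda\int_Sdk\,w_kf_k\bar n_\sigma=O(\lambda^2\kappa).$$

In particular $\|\mathcal K_\kappa\xi\|\le C\lambda^2\kappa$. By Eq. (A7), the right side of the projected equation is then $(\mathcal K_\kappa+\kappa)^{1/2}$ applied to a vector of norm $O(\lambda^2\kappa^{19/20})$.

By the gap, the part of $\xi$ orthogonal to $\Psi_\kappa$ is $O(\lambda^2\kappa^{9/20})$. The component along $\Psi_\kappa$ then gives $|\gamma|\le C\lambda^2\kappa^{29/20}$.

The first of these conclusions yields $\|\varphi_{\kappa/2}-\varphi_\kappa\|\le C\lambda\kappa^{9/20}$ at $h=0$, for all sufficiently small $\kappa$. The sign is fixed because both vectors are close to $|e,0\rangle$. The finitely many larger values of $\kappa$ are covered by the second bound in Eq. (17). Equation (16) gives $\|N_>\varphi_\kappa\|\le C\lambda$. Summing over the shells and using Eq. (34) proves the first bound in Eq. (17).

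The second conclusion sharpens Eq. (A9). The integral in $\gamma$ is $\lambda^2\kappa$ times a uniformly Lipschitz function of $\nabla E$. On a ball of radius $r_\kappa$, $\nabla E$ varies by $O(\kappa^{9/20})$. We may therefore take $b=C\lambda^2\kappa^{29/20}$, which gives

$$|\nabla^2(E_{\kappa/2}-E_\kappa)|\le C\lambda^{2/3}\kappa^{1/20}.$$

This is summable over the shells. The Hessians converge uniformly, and they stay within $O(\lambda^{2/3})$ of their value at $\lambda=0$. This completes the proof of Eq. (9).

## Appendix B: Two-phonon terms

We construct the correction that removes $\mathcal R$ from Eq. (23). Let $\Delta=H^0-E_o^0$ and define

$$\mathcal R'=(\Delta-i\lambda^2)^{-1}\mathcal R,\qquad\mathcal R''=(\Delta-i\lambda^2)^{-1}\lambda V^+\mathcal R'.$$

Since $\zeta-E_o^0=O(\lambda^2)$ and these vectors have at most three phonons,

$$(\zeta-H_\kappa)(\mathcal R''-\mathcal R')=\mathcal R+\lambda V^-\mathcal R'+O\big(\lambda^2\|\mathcal R'\|+\lambda\|\mathcal R''\|\big).\tag{B1}$$

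On a configuration of $n$ phonons with total momentum $Q$, the operator $\Delta$ takes the value

$$\Delta_n=\sum_i\omega_{k_i}-PQ+Q^2/2-2J\,1_e,$$

where $1_e$ is one in the even band and zero in the odd band.

If $\Delta_n\le2c_0$, Eq. (5) gives $|P-Q|\le\nu$. In that region $\partial\Delta_n/\partial q_i$ has the sign of $q_i$ and modulus at least $1-\nu$. Also $\Delta_n$ is convex in $q_i$. Changing variables on each half-line, we obtain, uniformly in the other momenta,

$$\int dq_i\,\frac{e^{-\alpha|q_i|/2}}{|\Delta_n-i\lambda^2|^2}\le\frac C{\lambda^2},\qquad\int dq_i\,\frac{e^{-\alpha|q_i|/2}}{|\Delta_n-i\lambda^2|}\le C\ell.\tag{B2}$$

Write $w_i=w_{k_i}$ and $d_i=w_i(1+|q_i|^{-1})$ for $|q_i|>\kappa$. Then $\|d\|^2\le C\ell$ and $w_i^2\le w_id_i\le Ce^{-\alpha|q_i|/2}$. Equations (24) and (B2) give

$$\|\mathcal R'\|\le C\lambda\ell^{1/2},\qquad\|\lambda V^-\mathcal R'\|\le C\lambda^3\ell^{3/2}.$$

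To bound $\mathcal R''$ we distinguish two cases. In the odd component of $\mathcal R'$ we have $\Delta_2\ge(1-\nu)(|q_1|+|q_2|)$, so $|\mathcal R'|\le C\lambda^2d_1d_2$. Its contribution to $\mathcal R''$ is at most $C\lambda^3d_1d_2w_3/|\Delta_3-i\lambda^2|$.

In the even component, either $\Delta_2>2c_0$, or the impurity is subsonic and adding the third phonon gives $\Delta_3-\Delta_2\ge(1-\nu)|q_3|$. In the latter case we use partial fractions. In both cases,

$$\frac{w_3}{|\Delta_2-i\lambda^2|\,|\Delta_3-i\lambda^2|}\le Cd_3\Big(\frac1{|\Delta_2-i\lambda^2|}+\frac1{|\Delta_3-i\lambda^2|}\Big).$$

Every contribution to $\mathcal R''$ is thus bounded by terms $C\lambda^3w_id_jd_l/|\Delta_n-i\lambda^2|$, in which $\Delta_n$ depends on $q_i$. Integrating the square over $q_i$ first, with Eq. (B2), gives $\|\mathcal R''\|\le C\lambda^2\ell$.

The right side of Eq. (B1) is therefore $\mathcal R+O(\lambda^3\ell^2)$. Adding $\mathcal R''-\mathcal R'$ to $\Xi$ cancels $\mathcal R$ with the accuracy used in Sec. IV B.
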